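# The boson peak of a mechanically stable lattice with negative force constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study harmonic oscillators on a simple cubic lattice with independent random force constants, some of them negative, and retain only the mechanically stable samples. The thermodynamic limit is treated rigorously, without an effective medium. For a small concentration $c$ of negative springs at distance $s$ from the instability we derive the asymptotically exact shape of the boson peak. Its position scales as $s^{1/2}$ and its height as $cs^{-1/2}$, for $s$ as small as $\exp(-c^{-1/4})$. For truncated Gaussian force constants of small width $\sigma$ we bound the density of states from both sides. At the border of stability the reduced density of states then exceeds $e^{M/\sigma^2}$ for every fixed $M$. The precursor of the instability is thus far stronger than in effective-medium theory, where its height saturates.

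---

Glasses have more low-frequency vibrations than their sound velocities account for. The excess appears as a maximum of the reduced density of states (DOS) $g(\omega)/\omega^2$, the boson peak. Schirmacher, Diezemann and Ganter [1] found such a maximum in a cubic lattice with random force constants, using the coherent potential approximation (CPA) and the diagonalization of small samples. They interpreted it as the precursor of an instability caused by negative springs.

Much later work on harmonic disorder is also self-consistent in nature. The peak has been related to a shifted van Hove singularity [2] and described by fluctuating elasticity, effective media and diagrammatic resummation [3–5]. In the effective-medium theories [3,4] one has $g\propto\omega^2$ even at the instability, so the peak height remains finite.

A second approach starts from soft local defects. Their resonant modes are classical [6], and a single-defect approximation has been applied to the present lattice [7]. Shimada, Mizuno and Ikeda [8] distinguished, within the effective-medium framework, a local instability from the collective one. It is also known that a smooth distribution of local stiffnesses gives $g\propto\omega$, and that anharmonic relaxation changes this to $\omega^4$ [9].

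These approaches leave a basic problem open. If negative springs occur at all, some site of a large lattice has six of them. The fraction of stable samples therefore decays exponentially with the volume, wherever the CPA puts its threshold. A solid must be described by the stable samples alone. Spectra constrained to be positive have been studied for mean-field matrices [10] and for a special Schrödinger operator [11]. We know of no controlled result for the stable samples of the lattice of Ref. [1].

In this letter we provide two. Consider unit masses on a periodic cubic lattice of $L^3$ sites. Let $D$ be the gradient from sites to bonds, and let $\Delta=D^TD\le12$. The dynamical matrix is $H=D^TKD$, where $K$ is the diagonal matrix of force constants. The $K_e$ are drawn independently from a law $P$ and **conditioned on $H\ge0$**. We write $\mathbb E$ for this average.

To move a distance $s\ge0$ away from the instability we stiffen each spring by $s$, which gives $H_s=H+s\Delta$. Let $N_s(\lambda)$ be the mean number per site of eigenvalues $\omega^2\le\lambda$ of $H_s$. The limit $L\to\infty$ is taken first, and our statements hold for each of its accumulation points.

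**(I) Dilute negative springs.** *Let $P=(1-c)\,\delta(K-1)+c\,p(K)$. Here $p$ is a bounded probability density on a finite interval $[K_{\min},0]$ with $K_{\min}<-2$, continuous at $-2$, and $p_*=p(-2)>0$. If $c,s,\lambda\to0$ in any way with $\lambda\ge\exp(-c^{-1/4})$, then*

$$N_s(\lambda)=\frac{\lambda^{3/2}}{6\pi^2}+9cp_*\,(G\lambda-s)_++o(\lambda^{3/2}+c\lambda).\tag{1}$$

*The constant $G\approx0.2527$ is the diagonal element of $\Delta^{-1}$ on $\mathbb Z^3$.*

**(II) The distribution of Ref. [1].** *Let $P\propto\exp[-(K-1)^2/2\sigma^2]$ for $K\ge K_{\min}$, with any $-\infty\le K_{\min}<0$. Fix $M>0$. For sufficiently small $\sigma$, and all $s\ge0$ and $\lambda\le1$ with $\lambda-12s\ge e^{-M/\sigma^2}$,*

$$e^{-3/\sigma^2}(\lambda-12s)\le N_s(\lambda)\le C\lambda^{3/2}+e^{-1/(9\sigma^2)}\lambda .\tag{2}$$

Constants $C$ may depend on $p$, or on $M$ and $K_{\min}$, but not on $c,\sigma,s,\lambda$ or $L$.

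The obstacle to a proof is that stability is a global constraint on springs which interact as $r^{-3}$. We shall reduce it to a constraint on a cube $Q$ of $R^3$ sites, where

$$R=\lceil e^{c^{-3/10}}\rceil\ \text{ in (I)},\qquad R=\lceil e^{M'/\sigma^2}\rceil,\quad M'=2M+8\ \text{ in (II)}.$$

On the bonds inside $Q$, let $\Pi^N$ be the orthogonal projection onto all gradients. Let $\Pi^D$ project onto gradients of displacements that vanish on the outer layer of $Q$ (clamped boundary). Then $J=\Pi^N-\Pi^D$ is a projection with $\operatorname{tr}J\le6R^2$. We use the kernels

$$\Pi(t)=\Pi^D+tJ\quad(0\le t\le1),\qquad \Pi_z=D[(1+s)\Delta+z]^{-1}D^T\le\Pi^D,$$

where $z>0$ and $\Delta$ is clamped. With $\|\cdot\|_q$ denoting $\ell^q$ norms and the corresponding operator norms, all of them satisfy

$$|\Pi_{ef}|\le C(1+|e-f|)^{-3},\qquad\|\Pi\|_1\le C\ln R,\qquad\|\Pi\|_q\le C_q\quad(1<q<\infty).\tag{3}$$

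Indeed, $\Pi^D$, $\Pi^N$ and $\Pi_z$ are sums of eight mirror images of periodic kernels. For these, (3) is the standard decay of the second differences of the lattice Green's function, together with the Calderón–Zygmund inequality (see Ref. [12] for the clamped cube).

Put $w=1-K$. A configuration is called $\Pi$-stable if $\Pi^{1/2}w\Pi^{1/2}\le1$. Almost surely the inequality is then strict, and it is preserved when $w$ or $\Pi$ is decreased. For $\Pi^D$ and $\Pi^N$ it means $H\ge0$ with clamped and free boundary, respectively. We define the strain response and the scattering matrix by

$$T=(1-\Pi w)^{-1}\Pi\ge0,\qquad\Theta=(1-w\Pi)^{-1}w=w+wTw .$$

The operator $T$ increases with $w$. For $\Pi=\Pi_z$ and a $\Pi^D$-stable configuration, $T=D(H_s+z)^{-1}D^T\le12/z$.

A bond is *soft* if $w_e>1/2$ and *calm* if $|w_e|\le\delta$, for a small constant $\delta\le1/4$. Write $w=w^h+v$, where $v$ contains the soft entries. The response $T^h$ of the host $w^h$ obeys $\|T^h\|_2\le2$.

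In case (II) a configuration is called *regular* if, in each ball of radius $b=1/\sigma$ about a bond, the non-calm bonds have $\sum w_e^2\le A^2=13M'$. Such a ball contains at most $n=\lfloor A^2/\delta^2\rfloor$ non-calm bonds. In case (I) all configurations are called regular. In both cases regularity implies $|w_e|\le C$. The reduction takes five steps.

**(a)** For regular configurations,

$$\|T^h\|_q\le\Lambda,\tag{4}$$

with $q=1$, $\Lambda=C\ln R$ in (I), and $q=1+1/(800M')$, $\Lambda=C$ in (II).

In (I) this is (3), since $T^h=\Pi$. In (II) we use a perturbation argument of Meyers' type [13]. Link two non-calm host bonds if their distance is at most $b/(n+1)$. A connected set of $n+1$ bonds would fit into one ball. Hence every cluster has at most $n$ bonds and lies in one ball.

For a single cluster, the unit vector $\mathbf 1_f$ satisfies $\Theta\mathbf 1_f=w_f(\mathbf 1_f+wT\mathbf 1_f)$. By the Cauchy–Schwarz inequality this has $\ell^1$ norm at most $A(1+2A)$. By symmetry and interpolation, the direct sum $\Theta'$ over all clusters has $\|\Theta'\|_q\le A(1+2A)$.

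The part $\Pi''$ of $\Pi$ that joins different clusters has, by (3), norm at most $C_nb^{-3}\ln R=O(\sigma)$. The scattering matrix of all clusters together is $(1-\Theta'\Pi'')^{-1}\Theta'$, so its norm is at most $2A(1+2A)$ for small $\sigma$. Their response $\Pi+\Pi\Theta\Pi$ therefore has norm at most

$$\Lambda/2:=C_q+2A(1+2A)C_q^2,$$

which does not depend on $\delta$. We now choose $\delta=\min(1/4,1/\Lambda)$ and add the calm bonds by a Neumann series. This gives (4).

**(b)** In the stable periodic lattice a given cube is irregular with probability at most $1/R$.

Only (II) needs an argument. The ensemble is a Gaussian measure restricted to a convex set. For such a measure a 1-Lipschitz function has variance at most $\sigma^2$, and exceeds its mean by $r$ with probability at most $e^{-r^2/2\sigma^2}$ [14].

The convex set contains $\{K\ge0\}$, so its Gaussian probability is at least $2^{-3L^3}$. All bonds have the same mean $\bar w$. Jensen's inequality for $\exp(u\sum w_e)$ gives $u\bar w\le u^2\sigma^2/2+\ln2$ for all real $u$, whence $|\bar w|\le2\sigma$.

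An irregular cube has a set of at most $n+1$ bonds in one ball with $(\sum w_e^2)^{1/2}>A$. For a given set this has probability at most $\exp[-(A-C\sigma)^2/2\sigma^2]\le R^{-6}$. There are at most $R^3\sigma^{-C}$ such sets, which proves the claim.

**(c)** We next estimate the response in auxiliary ensembles on $Q$. An observable $F$ of $\Pi^D$-stable configurations is *admissible* if $0\le F\le R^3$ and if $F$ changes by at most 1 when one spring is changed. Let $\langle\cdot\rangle$ denote the product law $P$, restricted to regular $\Pi(t)$-stable configurations and reweighted by $e^{\theta F}$, with $|\theta|\le\theta_0=1/\ln R$. The response $T$ may belong to any of our kernels $\Pi\le\Pi(t)$.

Following Wegner and Aizenman–Molchanov [15], we average over one bond $f$ with all others fixed. If any soft value of $w_f$ is allowed, then all calm values are allowed too. The conditional density of soft values is therefore at most $m$ times the conditional probability of a calm value, where

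$$m=Cc\ \text{ in (I)},\qquad m=C\sigma^{-1}e^{-1/(8\sigma^2)}\ \text{ in (II)}.$$

Let $\tau$ be the value of $T_{ff}$ at $w_f=0$. By the rank-one formula, the $f$-th row and column of $T$ depend on $w_f$ only through the factor $(1-w_f\tau)^{-1}$.

In particular $T_{ff}=(\tau^{-1}-w_f)^{-1}$, so that $f$ is soft with $T_{ff}>R^4$ with probability at most $mR^{-4}$. The identity $T=T^h+T^h(v+vTv)T^h$ gives $\|T\|_2\le C(1+\sum_{f\text{ soft}}T_{ff})$. Hence the event $\mathcal B=\{\|T\|_2\le R^8\}$ fails with probability at most $C/R$.

Now let $X$ be $|T_{fe}|^q$ or $\|T\mathbf 1_f\|_q$. It has the form $X_0(1-w_f\tau)^{-r}$ with $1\le r\le q$. On $\mathcal B$ we have $1-w_f\tau\ge\tau R^{-8}$. Treating small $\tau$ separately, we see that the integral of $X$ over the allowed soft values in $\mathcal B$ is at most $CX_0R^{8(q-1)}\ln R$. If such values exist, then $\tau\le2$, and all calm values lie in $\mathcal B$ and give $X\ge X_0/4$. Consequently

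$$\langle X;\,f\text{ soft},\,\mathcal B\rangle\le a\,\langle X;\mathcal B\rangle,\qquad a=CmR^{8(q-1)}\ln R .\tag{5}$$

In (I), $a=Cc\ln R$. In (II), $a\le C\sigma^{-3}e^{-0.115/\sigma^2}$. In both cases $a\Lambda^q\to0$.

The vector $x=T\mathbf 1_e$ solves $x=T^h(\mathbf 1_e+vx)$, so $\|x\|_q\le\Lambda(1+\|vx\|_q)$. Summing (5) over $f$ gives $\langle\|vx\|_q^q;\mathcal B\rangle\le Ca\langle\|x\|_q^q;\mathcal B\rangle$. These two inequalities close, and yield

$$\langle\|T\mathbf 1_e\|_q^q;\mathcal B\rangle\le(2\Lambda)^q,\qquad\langle\|vT\mathbf 1_e\|_q^q;\mathcal B\rangle\le Ca\Lambda^q .\tag{6}$$

**(d)** Let $Z(t)$ be the $P$-probability that $Q$ is regular and $\Pi(t)$-stable. Releasing the boundary costs less than a volume term:

$$Z(1)\ge Z(0)\exp(-C\Lambda R^{5/2}).\tag{7}$$

To see this, write $\Pi(t+h)=BB^T$ with $B=(\Pi(t)^{1/2},\sqrt h\,J)$, and take the Schur complement in $1-B^TwB$. A $\Pi(t)$-stable configuration is then $\Pi(t+h)$-stable exactly when $hJ\Theta J\le1$. Moreover,

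$$\|J\Theta J\|_2\le C+\operatorname{tr}(JwTw)\le C+C\sum_eJ_{ee}^{1/2}\|T\mathbf 1_e\|_2,\qquad\sum_eJ_{ee}^{1/2}\le CR^{5/2}.$$

By (6) and Markov's inequality, $\|J\Theta J\|_2\le C\Lambda R^{5/2}$ with probability at least $1/2$. Thus $Z(t+h)\ge Z(t)/2$ for $h\le(C\Lambda R^{5/2})^{-1}$, and iteration gives (7).

**(e)** From now on $t=0$, and we write $\langle\cdot\rangle_\theta$ to display the weight. For admissible $F$, evaluated on one cube of the stable periodic lattice, we have for large $L$

$$\inf_{|\theta|\le\theta_0}\langle F\rangle_\theta-CR^{5/2}\ln^2R\le\mathbb EF\le\sup_{|\theta|\le\theta_0}\langle F\rangle_\theta+CR^{5/2}\ln^2R .\tag{8}$$

Pack the lattice with $n_L=\lfloor L/R\rfloor^3$ cubes. It is stable if all cubes are $\Pi^N$-stable and the remaining $O(R^2n_L)$ springs are nonnegative. By (7), its probability of being stable is at least $[Z(0)e^{-C\Lambda R^{5/2}}]^{n_L}$. Conversely, all cubes of a stable lattice are $\Pi^D$-stable.

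Put $Y=\theta F$ on a regular cube and $Y=-4R^3$ on an irregular one. The all-calm configurations give $Z(0)\ge2^{-3R^3}$. Hence the $P$-integral of $e^Y$ over $\Pi^D$-stable configurations is at most $2Z(0)\langle e^{\theta F}\rangle_0$. Under $P$ the cubes are independent. Jensen's inequality for $\exp\sum_QY$ and translation invariance therefore give

$$\mathbb EY\le\ln\langle e^{\theta F}\rangle_0+C\Lambda R^{5/2}=\int_0^\theta\langle F\rangle_{\theta'}\,d\theta'+C\Lambda R^{5/2}.$$

By (b), $\mathbb EY\ge\theta\,\mathbb EF-5R^2$. The choices $\theta=\pm\theta_0$ prove (8).

We can now derive **(I)**. Fix $\beta>1$, put $z'=\beta z$, and let $c,s,z\to0$ with $z\ge R^{-1/4}$. For the clamped cube take

$$F=z\operatorname{tr}\left[(H_s+z)^{-1}-(H_s+z')^{-1}\right].$$

Eigenvalue interlacing shows that $F$ is admissible. It also shows that $\mathbb EF/R^3$ differs by $O(1/R)$ from the same trace per site of the whole lattice. With $U_z=D[(1+s)\Delta+z]^{-2}D^T$, the resolvent identity reads

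$$\operatorname{tr}(H_s+z)^{-1}=\operatorname{tr}[(1+s)\Delta+z]^{-1}+\sum_e(U_z\Theta)_{ee}.$$

Fix a bond $e$. Let $\tau_z$ and $j_z$ be the values of $T_{ee}$ and $wT\mathbf 1_e$ at $w_e=0$ for the kernel $\Pi_z$, and let $\tau_*$ and $j_*$ be those for $\Pi^D$. None of them depends on $w_e$. The rank-one formula and the resolvent identity give

$$(U_z\Theta)_{ee}=\left[(U_z)_{ee}+(U_z\mathbf 1_e)\cdot j_z\right]\frac{w_e}{1-w_e\tau_z},\tag{9}$$

$$\tau_*-\tau_z=(\mathbf 1_e+j_*)\cdot(\Pi^D-\Pi_z)(\mathbf 1_e+j_z).\tag{10}$$

Given the other bonds, $w_e$ has density $(1+o(1))\,c\,p(1-w)$ on $1\le w<1/\tau_*$, and is zero otherwise. Since $T\le12/z$, the last factor of (9) has conditional mean at most $Cc\ln(1/z)$. Since $w_e=0$ has conditional probability at least $1/2$, Eq. (6) gives

$$\langle\|j_z\|_1\rangle_\theta\le Cc\ln^2R=O(c^{2/5}).$$

The same bound holds for $j_*$ outside an event of probability $C/R$.

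We also need the free kernels. By the method of images, the dipole field $[(1+s)\Delta+z]^{-1}D^T\mathbf 1_e$ is bounded by $C(1+r)^{-2}$ at distance $r$, also for $s=z=0$. If $e$ is farther than $R^{1/2}$ from the boundary, this field converges pointwise, hence in $\ell^2$, to the dipole field of $\mathbb Z^3$. The latter has squared gradient norm $1/3$ and squared norm $G/3$. For such bonds, therefore, $\Pi^D_{ee}\to1/3$ and $(U_z)_{ee}\to G/3$. Likewise

$$\Pi^D-\Pi_z=s\Pi_z+zD\Delta^{-1}[(1+s)\Delta+z]^{-1}D^T$$

has entries $O(s+z)$ and diagonal $(1+o(1))(s+Gz)/3$. The entries of $U_z$ are bounded, and Fourier transformation shows that those of $U_z-U_{z'}$ are $O(\sqrt z)$.

We may thus replace the square bracket in (9) by $(U_z)_{ee}$, both for $z$ and for $z'$. The mean error per bond is $O[c\ln(1/z)(c^{2/5}+\sqrt z)]=o(c)$. We may also discard the bonds near the boundary, and the event that one of $\|j_*\|_1,\|j_z\|_1,\|j_{z'}\|_1$ exceeds $c^{1/20}$. That event has probability $O(c^{7/20})$, and $c^{7/20}\ln R\to0$.

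In the remaining configurations $\tau_*=\Pi^D_{ee}+(\Pi^D\mathbf 1_e)\cdot j_*\to1/3$. Eq. (10) gives $\tau_*-\tau_z=(1+o(1))(s+Gz)/3$, and similarly for $z'$. With $y=1/w$, the conditional mean of the difference of the last factors in (9) is

$$(1+o(1))\,c\int_{y>\tau_*}\frac{p(1-1/y)}{y^2}\left[\frac1{y-\tau_z}-\frac1{y-\tau_{z'}}\right]dy=9cp_*\ln\frac{s+Gz'}{s+Gz}+o(c).$$

Here we used that the bracket is positive, has bounded integral, and concentrates at $y=1/3$.

We multiply by $G/3$, sum over three bonds per site, and add the contribution of the perfect lattice. The error in (8) is $o(z^{3/2}R^3)$, so

$$\int\left[\frac1{\lambda+z}-\frac1{\lambda+z'}\right]dN_s(\lambda)=\frac{\sqrt{z'}-\sqrt z}{4\pi}+9cp_*G\ln\frac{s+Gz'}{s+Gz}+o(\sqrt z+c).\tag{11}$$

The two explicit terms are the transforms of the two terms in (1).

To invert (11), take any sequence of parameters as in (I), and a subsequence along which $s/\lambda$ and $c/\sqrt\lambda$ converge in $[0,\infty]$. Let $\mu$ be the measure with distribution function $N_s(\lambda x)/(\lambda^{3/2}+c\lambda)$. Eq. (11) applies with $z=u\lambda$ for every fixed $u>0$. It gives the limit of the integral of $\int(x+u)^{-2}d\mu(x)$ over any interval of $u$. By monotonicity in $u$, this Stieltjes transform converges pointwise. The continuity theorem for Stieltjes transforms identifies the limit of $\mu$. The limit has no atoms, and evaluation at $x=1$ proves (1).

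We turn to the lower bound in **(II)**. Put $\nu=\lambda/12-s$. Let $E_\nu$ be the spectral projection onto $[0,\nu]$ of $\Pi^DK\Pi^D$, regarded as an operator on the range of $\Pi^D$. The observable $F=\operatorname{tr}E_\nu$ is admissible. On the corresponding displacements $H\le\nu\Delta$, and hence $H_s\le\lambda$. The min–max principle gives $N_s(\lambda)\ge\mathbb EF/R^3$.

Let $\delta'=\min(\delta,|K_{\min}|/2)$. For an interior site $o$, let $\mathcal E_o$ be the event that

- all bonds within distance $3b$ of $o$ have $|w_e|\le\delta'$, and
- the six bonds at $o$ have $\|T\mathbf 1_e\|_2\le C$ for the kernel $\Pi^D$.

Relative to $P$, the ensemble $\langle\cdot\rangle_\theta$ has density at most $e^{\theta_0R^3}P(\text{calm})^{-3R^3}\le e^{C\sigma^2R^3}$. Apply Jensen's inequality to $\exp[(\delta'^2/4\sigma^2)\,\#\{e:|w_e|>\delta'\}]$. It shows that the mean fraction of bonds with $|w_e|>\delta'$ is $O(\sigma^4)$. A ball of radius $3b$ has only $O(\sigma^{-3})$ bonds. Together with (6), this shows that for large $C$ the probability of $\mathcal E_o$, averaged over $o$, is at least $1/2$.

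Now vary the mean $y$ of the six values $w_e$ at $o$, keeping their differences and all other bonds fixed. Consider such a line that meets $\mathcal E_o$ at $y_0$. Stability holds up to a threshold $y^*\ge y_0$. We have $y^*\le1$, because displacing the atom $o$ alone costs $6(1-y)$.

For $y\in[y^*-\nu/4,y^*]$ we have $|y|\le1$, and the six bonds obey $K_e\ge K_{\min}$ and $|w_e|\le2$. These configurations are regular, since $A^2\ge24$. Along the line the allowed configurations have density proportional to $e^{-3y^2/\sigma^2}$, up to a factor $e^{6\theta_0}$. The weight of the interval is therefore at least $C^{-1}\nu\sigma^{-1}e^{-3/\sigma^2}$ times the weight of the part of the line in $\mathcal E_o$.

Let $x$ be the strain field of a zero mode at $y^*$, and $x^o$ its restriction to the six bonds. Then $x=(y^*-y_0)\,T(y_0)\,x^o$, so $\|x\|_2\le C\|x^o\|_2$. Throughout the interval, $x\cdot Kx\le(\nu/4)\|x^o\|_2^2$, and hence $\|x-E_\nu x\|_2\le\|x^o\|_2/2$. It follows that

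$$\|(E_\nu x)^o\|_2\ge\frac{\|x\|_2}{2C},\qquad\text{and so}\qquad\sum_{e\ni o}(E_\nu)_{ee}\ge\frac1{4C^2}.$$

Summing over $o$, we obtain

$$\langle F\rangle_\theta\ge C^{-1}\sigma^{-1}e^{-3/\sigma^2}\nu R^3 .$$

The error per site in (8) is $O(\sigma^{-4}e^{-(M+4)/\sigma^2})$, which is negligible. For small $\sigma$ the factor $\sigma^{-1}$ absorbs the constants, and the lower bound in (2) follows.

For the upper bound it suffices to take $s=0$. Let $F$ count the eigenvalues of the clamped $H$ not exceeding $\lambda$, so that $N_0(\lambda)\le\mathbb EF/R^3+6/R$. The host matrix $H^h\ge\Delta/2$ has at most $C\lambda^{3/2}R^3$ eigenvalues below $3\lambda$. With $W=(H+\lambda)^{-1}-(H^h+\lambda)^{-1}\ge0$, Weyl's inequality gives

$$F\le C\lambda^{3/2}R^3+4\lambda\operatorname{tr}W .$$

The resolvent identity and the Sobolev inequality $\|u\|_2\le C\|Du\|_{6/5}\le C\|Du\|_q$ give, for the kernel $\Pi_\lambda$,

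$$\operatorname{tr}W=\sum_ev_e\,[(H^h+\lambda)^{-1}D^T\mathbf 1_e]\cdot[(H+\lambda)^{-1}D^T\mathbf 1_e]\le C\sum_{e\text{ soft}}\|T^h\mathbf 1_e\|_q\,\|T\mathbf 1_e\|_q .$$

Here $\mathcal B$ always holds, so (4)–(6) yield $\langle\operatorname{tr}W\rangle_\theta\le CaR^3$. Since $0.115>1/9$, Eq. (8) completes the proof of (2).

We now describe the peak. In the integrated sense, Eq. (1) says

$$\frac{g(\omega)}{\omega^2}\simeq\frac1{2\pi^2}+\frac{18cp_*G}{\omega}\,\mathbf 1\{\omega>\omega_s\},\qquad\omega_s=\sqrt{s/G}.\tag{12}$$

Let $h(\omega)=6\pi^2N_s(\omega^2)/\omega^3$ be the ratio of the mode count to the Debye count of the crystal. For $\exp(-c^{-1/4})\le s\ll c^2$, it has on the scale $\omega_s$ a single maximum, at $\omega\simeq\sqrt3\,\omega_s$, with

$$h_{\max}\simeq12\sqrt3\,\pi^2p_*G^{3/2}\,\frac{c}{\sqrt s}.$$

The peak moves toward zero frequency as the instability approaches, as proposed in Ref. [1], but its height does not saturate in this range. It lies far below the van Hove singularities.

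The form of (12) is the one suggested by isolated resonances [6–8]. What is new is its validity for $s\ll c^2$. There the dipolar coupling between neighboring defects, of order $c$, greatly exceeds the eigenvalues in the peak, and a single-defect expansion has no justification. The proof shows why the form survives: the constraint cuts off each defect at its own dressed threshold $1/\tau_*$, so the interaction shifts cancel in (10).

For the Gaussian distribution, Eq. (2) gives $h\le C$ for $e^{-1/(9\sigma^2)}\le\omega\le1$ when $s=0$. In contrast, $h\ge6e^{-3/\sigma^2}s^{-1/2}$ at $\omega^2=24s$, provided $e^{-M/\sigma^2}\le12s\le1/2$. At $s=0$, $h$ exceeds $e^{(M/2-3)/\sigma^2}$ at $\omega^2=e^{-M/\sigma^2}$, with $M$ arbitrary. This happens for every negative cutoff, at disorder strengths far below the instability reported in Ref. [1].

Several limitations should be kept in mind when comparing with glasses.

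- Both results need a small parameter, so the value $\sigma=1$ used in the numerical work of Ref. [1] is not covered.
- The exponential prefactors in (2) do not match. The low-frequency edge of the peak is resolved only in case (I), and only on the scale $\omega_s$.
- We make no claim below the stated frequency windows. We expect, without proof, that the logarithmic effects of dipolar interactions [16] modify (12) at $s=0$ once $\ln(1/\omega)$ is of order $1/c$.
- The modes we count come from local resonances, but we do not decide whether the exact eigenfunctions are localized.
- The model is scalar, and stability is imposed by selection rather than by the anharmonic relaxation that leads to the $\omega^4$ law [9].

In conclusion, the stable samples of the random force-constant lattice can be treated in the thermodynamic limit without a self-consistent approximation. For dilute negative springs the precursor of the instability has the exact asymptotic shape (12). For weak Gaussian disorder the low-frequency excess obeys the bounds (2). In both cases the excess over the Debye level becomes arbitrarily large at the border of stability.

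---

[1] W. Schirmacher, G. Diezemann, and C. Ganter, Phys. Rev. Lett. **81**, 136 (1998); cond-mat/9801249.

[2] S. N. Taraskin, Y. L. Loh, G. Natarajan, and S. R. Elliott, Phys. Rev. Lett. **86**, 1255 (2001).

[3] W. Schirmacher, Europhys. Lett. **73**, 892 (2006).

[4] E. DeGiuli, A. Laversanne-Finot, G. Düring, E. Lerner, and M. Wyart, Soft Matter **10**, 5628 (2014).

[5] F. Vogel and M. Fuchs, Phys. Rev. Lett. **130**, 236101 (2023).

[6] R. Brout and W. Visscher, Phys. Rev. Lett. **9**, 54 (1962).

[7] V. Martín-Mayor, G. Parisi, and P. Verrocchio, Phys. Rev. E **62**, 2373 (2000).

[8] M. Shimada, H. Mizuno, and A. Ikeda, arXiv:1907.06851 and arXiv:2009.00201.

[9] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003); V. L. Gurevich, D. A. Parshin, and H. R. Schober, Phys. Rev. B **67**, 094203 (2003).

[10] D. S. Dean and S. N. Majumdar, Phys. Rev. Lett. **97**, 160201 (2006).

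[11] M. Disertori, V. Rapenne, C. Rojas-Molina, and X. Zeng, arXiv:2211.10268.

[12] M. Biskup, M. Salvi, and T. Wolff, Commun. Math. Phys. **328**, 701 (2014).

[13] N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963).

[14] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, Providence, 2001).

[15] F. Wegner, Z. Phys. B **44**, 9 (1981); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980); L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).
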